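\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\mf}[1]{\mathbf{#1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Uniform Lipschitz bounds: a direct proof]{Uniform Lipschitz bounds for strongly competing systems: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soave and Zilio proved that bounded solutions of strongly competing elliptic systems, with variational or symmetric interaction, are locally Lipschitz continuous uniformly in the competition parameter. We give a short proof which uses no blow-up or compactness argument. In the variational case we apply the Caffarelli--Jerison--Kenig theorem at a maximum point of a product of two densities. This bounds the interaction term pointwise and reduces the system to a scalar inequality of one-phase type. That inequality and the symmetric case are then treated by the maximum principle. The proof works in every dimension, for bounded reaction terms and for all positive exponents.
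\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the regularity, uniform as $\beta\to+\infty$, of non-negative solutions of the Gross--Pitaevskii system
\begin{equation}\label{gp}
-\Delta u_{i,\beta}+\lambda_{i,\beta}u_{i,\beta}=\omega_i u_{i,\beta}^3-\beta u_{i,\beta}\sum_{j\neq i}a_{ij}u_{j,\beta}^2\qquad\text{in $\Omega$}
\end{equation}
and of the Lotka--Volterra system
\begin{equation}\label{lv}
-\Delta u_{i,\beta}+\lambda_{i,\beta}u_{i,\beta}=\omega_i u_{i,\beta}^2-\beta u_{i,\beta}\sum_{j\neq i}u_{j,\beta}\qquad\text{in $\Omega$}.
\end{equation}
Here $i=1,\dots,k$, the set $\Omega\subset\R^N$ is open, $N\ge1$, $\beta>0$, $\omega_i\in\R$, and the numbers $\lambda_{i,\beta}$ stay in a bounded set. We write $\mf u=(u_1,\dots,u_k)$. For these two models, the statements to be proved are the following.

\begin{theorem}\label{thm: gp}
Let $a_{ij}=a_{ji}>0$. A family of non-negative solutions of \eqref{gp} which is bounded in $L^\infty(\Omega)$ is bounded in $\Lip(\Omega')$ for every $\Omega'\subset\subset\Omega$.
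\end{theorem}

\begin{theorem}\label{thm: lv}
A family of non-negative solutions of \eqref{lv} which is bounded in $L^\infty(\Omega)$ is bounded in $\Lip(\Omega')$ for every $\Omega'\subset\subset\Omega$.
\end{theorem}

Both are due to Soave and Zilio \cite{SZ}, the first one for $N\le4$. Our contribution is a much shorter proof of these results and of their general forms.

\subsection{The problem}
The two models belong to the following classes, in which the reaction terms $f_i$ may depend on $x$, on $\beta$ and on the solution.
\begin{enumerate}[(I)]
\item Systems with \emph{variational} interaction:
\begin{equation}\label{sys I}
-\Delta u_i=f_i-\beta u_i^p\sum_{j\neq i}a_{ij}u_j^{p+1}\qquad\text{in $\Omega$}.
\end{equation}
\item Systems with \emph{symmetric} interaction:
\begin{equation}\label{sys II}
-\Delta u_i=f_i-u_i^{p_i}\sum_{j\neq i}b_{ij}u_j^{p_j}\qquad\text{in $\Omega$},\qquad b_{ij}=b_{ji}.
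\end{equation}
The basic example is $b_{ij}=\beta$.
\end{enumerate}
As $\beta$ grows the densities segregate. Their limits have gradients which jump across the interfaces, so a Lipschitz bound is the best estimate that can hold uniformly in $\beta$.

\subsection{Known bounds in H\"older spaces}
Uniform $C^{0,\alpha}$ estimates were obtained by Conti, Terracini and Verzini \cite{CTV} in the symmetric case. In the variational case they are due to Caffarelli and Lin \cite{CL} for minimizers, and to Noris, Tavares, Terracini and Verzini \cite{NTTV} for general positive solutions. Local and more general versions can be found in \cite{Wa,STTZ}. None of these results is needed below.

\subsection{Known bounds in Lipschitz spaces}
The first uniform Lipschitz estimates concerned two components, in the symmetric case \cite{CTV} and in the one-dimensional variational case \cite{BLWZ}. Wang and Zhang \cite{WZ} treated symmetric systems with $k$ components and $p_i=1$ by applying Kato's inequality to the differentiated equations, which requires differentiable reaction terms. The general statement is the following.

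\begin{theorem*}[Soave and Zilio {\cite[Theorems 1.3 and 1.4]{SZ}}]
Let $\{\mf u_\beta\}$ be a family of positive solutions, with values in $[0,m]$, of one of the following systems, where $f_i=f_{i,\beta}(x,u_{i,\beta})$.
\begin{enumerate}[\rm(I)]
\item System \eqref{sys I} with $p\ge1$, $N\le2(1+1/p)$ and $a_{ij}=a_{ji}>0$. Here $|f_{i,\beta}(x,s)|\le ds$ for $s\in[0,m]$, and along every sequence $\beta_n\to+\infty$ a subsequence of $f_{i,\beta_n}$ converges locally uniformly to a $C^1$ function.
\item System \eqref{sys II} with $p_i\ge1$ and $b_{ij}=\beta$. Here the functions $f_{i,\beta}$ are bounded on bounded sets, uniformly in $\beta$.
\end{enumerate}
Then $\{\mf u_\beta\}$ is bounded in $\Lip(\Omega')$ for every $\Omega'\subset\subset\Omega$.
\end{theorem*}

The positivity of the $a_{ij}$, which expresses competition, is tacit in \cite{SZ} and explicit in the sequel \cite{SZ2}.

The proof in \cite{SZ} is a blow-up argument. In case (I) it combines the H\"older theory, an Almgren formula, the exclusion of self-segregation \cite{DWZ}, and an Alt--Caffarelli--Friedman formula for the coupled system which extends one of Wang \cite{Wa}. In case (II) it relies on Liouville theorems and on the Caffarelli--Jerison--Kenig theorem \cite{CJK}. Dias and Tavares \cite{DT} carried the scheme for (I) over to variable coefficients.

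More recently, Zexin Zhang and a coauthor, also named Zhang, found a different blow-up argument for the Gross--Pitaevskii system. It removes the restriction on $N$ and the compactness assumption on the reaction terms. We know that work only through its description in the introduction of \cite{Zh}. In \cite{Zh} the method is adapted to \eqref{sys II}, with asymmetric coefficients allowed, by means of a new Alt--Caffarelli--Friedman formula for the system and an induction on $k$. It is also observed there that the argument of \cite{SZ} for (II) implicitly uses equal exponents when $k\ge3$.

\subsection{Main results}
We show that both systems obey the same interior gradient estimate as Poisson's equation. In the two statements, $\mf u\in H^1_\loc(\Omega;\R^k)$ is a weak solution, the $f_i$ are measurable functions, and for some $m>0$ and $F\ge0$
\begin{equation}\label{bounds}
0\le u_i\le m,\qquad |f_i|\le F\qquad\text{in $\Omega$, for $i=1,\dots,k$}.
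\end{equation}

\begin{theorem}[Case (I)]\label{thm: I}
Let $N\ge1$, $p>0$ and $\beta>0$. Let $a_{ij}\ge0$, with $a_{ij}>0$ if and only if $a_{ji}>0$. If $\mf u$ satisfies \eqref{sys I} and \eqref{bounds}, then
\begin{equation}\label{main}
|\nabla u_i(x_0)|\le C\Big(\frac mr+Fr\Big)\qquad\text{whenever $B_r(x_0)\subset\Omega$},
\end{equation}
where $C$ depends only on $N$, $k$, $p$ and the matrix $(a_{ij})$.
\end{theorem}

\begin{theorem}[Case (II)]\label{thm: II}
Let $N\ge1$, $p_i>0$ and $b_{ij}=b_{ji}\ge0$. If $\mf u$ satisfies \eqref{sys II} and \eqref{bounds}, then \eqref{main} holds with $C$ depending only on $N$ and $k$.
\end{theorem}

\noindent\textbf{Remarks.}
1) These statements contain the theorem of Soave and Zilio, as well as Theorems \ref{thm: gp} and \ref{thm: lv}. Indeed, given $\Omega'\subset\subset\Omega''\subset\subset\Omega$, their hypotheses bound $f_i(x):=f_{i,\beta}(x,u_{i,\beta}(x))$ in $\Omega''$ independently of $\beta$. It then suffices to apply \eqref{main} in $\Omega''$ with a fixed radius. When $\Omega=\R^N$ and \eqref{bounds} holds, the choice $r=1$ gives a global bound.

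\noindent 2) Theorem \ref{thm: I} does not need a symmetric matrix, and it allows vanishing coefficients and exponents $p<1$. Uniform Lipschitz bounds for systems with the last two features were left open in \cite{STTZ}, and the theorem provides them for non-negative solutions.

\noindent 3) We do not treat sign-changing solutions, asymmetric coefficients in \eqref{sys II}, or estimates up to the boundary. For the last two topics see \cite{Zh}.

\subsection{Outline of the proofs}
Consider case (I) with $p=1$ and $f_i=0$, and ignore localization. Let $u=u_i$ and $v=u_j$ be two competing densities, and let $x_0$ be a maximum point of $uv^3$. The first and second order conditions give
\[
\beta a_{ij}\,uv^3\le4|\nabla u||\nabla v|\qquad\text{at $x_0$}.
\]
By maximality, $u$ and $v$ cannot both exceed their values at $x_0$ at the same point. Hence $(u-u(x_0))^+$ and $(v-v(x_0))^+$ are subharmonic functions whose product vanishes \emph{exactly}. The classical two-phase estimate therefore bounds $|\nabla u(x_0)||\nabla v(x_0)|$, and we obtain $\beta uv^3\le C$ everywhere. Together with the same bound for $\beta u^3v$, this yields
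\[
0\le\Delta u_i\le\frac{A\eps^2}{(u_i+\eps)^3},\qquad\eps=\beta^{-1/4}.
\]
The other components have disappeared. What remains is a one-phase singular perturbation problem, which we handle by doubling the variables. In case (II) the doubling argument applies directly to $\sum_i|u_i(x)-u_i(y)|$.

Apart from linear elliptic regularity, the only result we quote is the Caffarelli--Jerison--Kenig theorem. It concerns arbitrary pairs of segregated subsolutions, and we use it once, in case (I).

Pointwise bounds for products of densities were derived in \cite[Theorem 1.1]{SZ2} and in \cite{Zh} as \emph{consequences} of the Lipschitz estimate. To our knowledge, proving them first by the argument above is new. The other ideas are borrowed.
\begin{itemize}
\item Bounding a product of slopes by a monotonicity formula goes back to Alt, Caffarelli and Friedman \cite{ACF}. Caffarelli \cite{Ca} used their formula in a scalar two-phase singular perturbation problem.
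\item Uniform gradient bounds for one-phase problems are classical \cite{BCN,CV}, and so is the concave change of unknown in Lemma \ref{lem: one phase}.
\item Lemma \ref{lem: doubling} is an elementary form of the Ishii--Lions method \cite{IL}, with a reflection as in Brandt \cite{Br}.
\item The cancellation in Section \ref{sec: symmetric} is a two-point version of the one used by Wang and Zhang \cite{WZ}.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec: prelim} contains the material common to both cases. The product estimate is proved in Section \ref{sec: product}, Theorem \ref{thm: I} in Section \ref{sec: variational}, and Theorem \ref{thm: II} in Section \ref{sec: symmetric}.

\medskip
\noindent\textbf{Notation.} We write $B_r=B_r(0)$ and $w^+=\max\{w,0\}$. Constants denoted by $C_N$ depend only on $N$. For an open set $O$, we let $\W(O)$ be the space of locally bounded functions whose distributional Laplacian belongs to $L^\infty_\loc(O)$.

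\section{Normalization and doubling of variables}\label{sec: prelim}

Functions in $\W$ belong to $W^{2,s}_\loc$ for every $s<\infty$, and hence to $C^1$ \cite[Chapters 7 and 9]{GT}. In particular, the Laplacian of a smooth function of them is given almost everywhere by the chain rule. They also satisfy the standard estimate
\begin{equation}\label{poisson}
|\nabla w(0)|\le C_N\big(\rho^{-1}\|w-w(0)\|_{L^\infty(B_\rho)}+\rho\|\Delta w\|_{L^\infty(B_\rho)}\big),
\end{equation}
which follows from \cite[Theorem 3.9]{GT} by mollification. The solutions in Theorems \ref{thm: I} and \ref{thm: II} have components in $\W(\Omega)$, because the right-hand sides of their equations are bounded.

Given $B_r(x_0)\subset\Omega$, put $\rho=r/6$ and $M=m+F\rho^2$, and replace $\mf u$ by $\mf u(x_0+\rho\,\cdot)/M$. This preserves the form of both systems: $\beta$ becomes $\rho^2M^{2p}\beta$, and $b_{ij}$ becomes $\rho^2M^{p_i+p_j-1}b_{ij}$, which is still symmetric. To prove the two theorems it is therefore enough to bound $|\nabla u_i(0)|$ when
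\begin{equation}\label{normalized}
\Omega=B_6,\qquad0\le u_i\le1,\qquad|f_i|\le1.
\end{equation}

Since the solutions need not be $C^2$, we use the second derivative test in the following form.

\begin{lemma}\label{lem: max}
Let $w\in\W$ have a local maximum at $x_0$. If $\Delta w\ge g$ near $x_0$ with $g$ continuous, then $g(x_0)\le0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\delta>0$, the function $w-\delta|x-x_0|^2$ would be subharmonic near $x_0$ and would have a strict local maximum there. This contradicts the mean value inequality.
\end{proof}

Let $D:=\{(x,y)\in\R^N\times\R^N:\ |x|\le1,\ |x-y|\le1\}$, a compact subset of $B_3\times B_3$.

\begin{lemma}\label{lem: doubling}
Let $L\ge N$, and let $\Theta\in C(D)$ satisfy $\Theta\le1$ and $\Theta(x,x)\le0$. Suppose that the inequality
\begin{equation}\label{two point}
\Theta(x,y)\le3L|x-y|+|x|^2
\end{equation}
fails somewhere in $D$. Then there is a point $(\bar x,\bar y)\in D$ with the following property. If $\phi,\psi\in\W(B_3)$ and $g,h\in C(B_3)$ satisfy $\Delta\phi\ge g$, $\Delta\psi\le h$ and
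\[
\phi(x)-\psi(y)\le\Theta(x,y)\quad\text{in $D$, with equality at $(\bar x,\bar y)$},
\]
then
\[
|\nabla\psi(\bar y)|\ge L\qquad\text{and}\qquad h(\bar y)-g(\bar x)\ge6.
\]
\end{lemma}

\begin{proof}
Let $\omega(t)=3t-t^2$. The function $\Theta(x,y)-L\omega(|x-y|)-|x|^2$ has a positive maximum over $D$, attained at some $(\bar x,\bar y)$. This function is non-positive if $x=y$, if $|x|=1$, or if $|x-y|=1$. So $(\bar x,\bar y)$ is an interior point of $D$, and $\bar x-\bar y=\tau e$ with $0<\tau<1$ and $|e|=1$.

For $\phi$ and $\psi$ as in the statement, the function
\[
Z(x,y):=\phi(x)-\psi(y)-L\omega(|x-y|)-|x|^2
\]
also has a maximum at $(\bar x,\bar y)$. Differentiating in $y$, we find $|\nabla\psi(\bar y)|=L\omega'(\tau)\ge L$.

Now let $S\xi=\xi-2(\xi\cdot e)e$, which is an orthogonal map. For small $\xi$,
\[
z(\xi):=Z(\bar x+\xi,\bar y+S\xi)=\phi(\bar x+\xi)-\psi(\bar y+S\xi)-L\omega(\tau+2\xi\cdot e)-|\bar x+\xi|^2.
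\]
As $\omega''=-2$, we have $\Delta z\ge g(\bar x+\xi)-h(\bar y+S\xi)+8L-2N$. Since $z$ has a local maximum at $0$, Lemma \ref{lem: max} gives $h(\bar y)-g(\bar x)\ge8L-2N\ge6$.
\end{proof}

\section{The monotonicity formula and the product estimate}\label{sec: product}

We quote \cite[Theorem 1.3]{CJK}, in the form with $L^2$ norms given in the remarks that follow it there. See also \cite{Ve} for an exposition.

\begin{theorem}[Caffarelli, Jerison and Kenig]\label{thm: cjk}
Let $N\ge3$. Let $w_1,w_2$ be non-negative continuous functions in $B_2$ such that $w_1w_2=0$ and $\Delta w_1,\Delta w_2\ge-1$ in the sense of distributions. Then, for $0<r\le1$,
\[
\prod_{l=1}^2\frac1{r^2}\int_{B_r}\frac{|\nabla w_l|^2}{|x|^{N-2}}\le C_N\Big(1+\int_{B_2}w_1^2+\int_{B_2}w_2^2\Big)^2.
\]
\end{theorem}

We need only its limit as $r\to0$.

\begin{lemma}\label{lem: slopes}
Let $N\ge1$ and $K\ge1$. Let $U,V\in\W(B_2)$ satisfy
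\[
U(0)=V(0)=0,\qquad U,V\le1,\qquad U^+V^+=0,\qquad\Delta U,\Delta V\ge-K.
\]
Then $|\nabla U(0)||\nabla V(0)|\le C_NK^2$.
\end{lemma}

\begin{proof}
After adding dummy variables we may assume $N\ge3$. We may also assume that both gradients are non-zero. With $P=K|x|^2/(2N)$, the function $U^++P=\max\{U+P,P\}$ is subharmonic. Thus $\Delta U^+\ge-K$, and the same holds for $V^+$. So Theorem \ref{thm: cjk} applies to $U^+/K$ and $V^+/K$, which take values in $[0,1]$.

Since $U$ is $C^1$, the sets $r^{-1}\{U>0\}$ converge to a half-space as $r\to0$. By dominated convergence,
\[
\frac1{r^2}\int_{B_r}\frac{|\nabla U^+|^2}{|x|^{N-2}}\longrightarrow\frac{|\partial B_1|}4\,|\nabla U(0)|^2.
\]
The same is true for $V$, and the lemma follows.
\end{proof}

The next proposition is the key step. Its constant does not depend on $b$.

\begin{proposition}\label{prop: product}
Let $p,q>0$ and $b\ge0$. Let $u,v\in\W(B_3)$ satisfy
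\[
0\le u,v\le1,\qquad\Delta u\ge b\,u^pv^q-1,\qquad\Delta v\ge-1\qquad\text{in $B_3$}.
\]
Then $b\,u(0)^pv(0)^{q+1}\le C$, where $C$ depends only on $N$, $p$ and $q$.
\end{proposition}

\begin{proof}
We may assume $u(0)v(0)>0$. Set $K=2N+1$ and
\[
U=u-|x|^2,\qquad V=v-|x|^2,\qquad G=(U^+)^p(V^+)^{q+1}.
\]
The function $G$ is continuous, is positive at $0$ and vanishes outside $B_1$. Hence it attains its maximum over $B_3$ at a point $x_0\in B_1$, and $U(x_0),V(x_0)\in(0,1]$.

By maximality, there is no point of $B_3$ at which both $U>U(x_0)$ and $V>V(x_0)$. Moreover $\Delta U,\Delta V\ge-K$. So Lemma \ref{lem: slopes} applies to $U-U(x_0)$ and $V-V(x_0)$ in $B_2(x_0)\subset B_3$, and gives
\begin{equation}\label{slopes}
|\nabla U(x_0)||\nabla V(x_0)|\le C_NK^2.
\end{equation}

Near $x_0$ we have $u\ge U>0$ and $v\ge V>0$. There $\log G=p\log U+(q+1)\log V$ satisfies
\begin{equation}\label{log G}
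\Delta\log G\ge p\,\frac{b\,U^pV^q-K}U-(q+1)\frac KV-p\,\frac{|\nabla U|^2}{U^2}-(q+1)\frac{|\nabla V|^2}{V^2}.
\end{equation}
The right-hand side is continuous, so by Lemma \ref{lem: max} it is non-positive at $x_0$. The condition $\nabla\log G(x_0)=0$ gives $p|\nabla U|/U=(q+1)|\nabla V|/V$ at $x_0$, and therefore
\[
p\,\frac{|\nabla U|^2}{U^2}+(q+1)\frac{|\nabla V|^2}{V^2}=(p+q+1)\frac{|\nabla U||\nabla V|}{UV}\qquad\text{at $x_0$}.
\]
Multiplying the right-hand side of \eqref{log G} by $UV$ and using $U,V\le1$, we obtain
\[
p\,b\,G(x_0)\le(p+q+1)\big(K+|\nabla U(x_0)||\nabla V(x_0)|\big).
\]
We conclude by \eqref{slopes}, since $u(0)^pv(0)^{q+1}=G(0)\le G(x_0)$.
\end{proof}

\section{The Lipschitz bound for variational interactions}\label{sec: variational}

We begin with the scalar estimate to which the system will be reduced.

\begin{lemma}\label{lem: one phase}
Let $A\ge0$ and $0<\eps\le1$. Let $u\in\W(B_3)$ satisfy
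\[
0\le u\le1,\qquad-1\le\Delta u\le1+\frac{A\eps^2}{(u+\eps)^3}\qquad\text{in $B_3$}.
\]
Then $|\nabla u(0)|\le C$, where $C$ depends only on $N$ and $A$.
\end{lemma}

\begin{proof}
Define
\[
\psi:=u+\eps-\frac{\eps^2}{u+\eps}.
\]
Then $u\le\psi\le u+\eps$, and $\nabla\psi=\kappa\nabla u$ with $\kappa=1+\eps^2/(u+\eps)^2\in[1,2]$. Furthermore
\[
\Delta\psi=\kappa\Delta u-\frac{2\eps^2|\nabla u|^2}{(u+\eps)^3}\le h:=2+\frac{2\eps^2}{(u+\eps)^3}\big(A-|\nabla u|^2\big),
\]
and $h$ is continuous.

We claim that $\Theta(x,y):=u(x)-\psi(y)$ satisfies \eqref{two point} in $D$ with $L=N+2\sqrt A$. Note that $\Theta\le1$ and $\Theta(x,x)\le0$. If the claim is false, we apply Lemma \ref{lem: doubling} with $\phi=u$ and $g=-1$. It gives $|\nabla u(\bar y)|\ge L/2\ge\sqrt A$, so that $h(\bar y)\le2$. Then $h(\bar y)-g(\bar x)\le3$, which contradicts the second conclusion of that lemma.

The claim and the inequality $\psi\le u+\eps$ give
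\[
u(x)-u(y)\le3L|x-y|+|x|^2+\eps\qquad\text{in $D$}.
\]
Taking first $y=0$ and then $x=0$, we find $|u-u(0)|\le(3L+2)\eps$ in $B_\eps$. Since $|\Delta u|\le(1+A)/\eps$, the result follows from \eqref{poisson} with $\rho=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: I}]
We assume \eqref{normalized}. If $\beta\le1$, then $|\Delta u_i|\le1+\sum_{j\ne i}a_{ij}$ and \eqref{poisson} suffices. So let $\beta>1$, and put $\eps=\beta^{-1/(2p+2)}<1$.

Fix $i\neq j$ with $a_{ij}>0$, so that $a_{ji}>0$ as well. All the interaction terms are non-negative, and hence
\[
\Delta u_i\ge\beta a_{ij}u_i^pu_j^{p+1}-1,\qquad\Delta u_j\ge\beta a_{ji}u_j^pu_i^{p+1}-1\qquad\text{in $B_6$}.
\]
We apply Proposition \ref{prop: product}, with $q=p+1$, around each point of $B_3$, to the pairs $(u_i,u_j)$ and $(u_j,u_i)$. In terms of $s=u_i/\eps$ and $t=u_j/\eps$, the result is
\[
s^pt^{p+2}\le C_0,\qquad s^{p+2}t^p\le C_0\qquad\text{in $B_3$},
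\]
where $C_0\ge1$ depends only on $N$, $p$ and the matrix $(a_{ij})$. Multiplying these inequalities gives $st\le C_0^{1/(p+1)}\le C_0$. Consequently:
\begin{itemize}
\item where $s\ge1$, we use $s^3\cdot s^pt^{p+1}=s^{p+2}t^p\cdot st\le C_0^2$;
\item where $s\le1$, we use $s^pt^{p+1}\le\max\{1,s^pt^{p+2}\}\le C_0$.
\end{itemize}
In both cases $(1+s)^3s^pt^{p+1}\le8C_0^2$, that is,
\[
\beta u_i^pu_j^{p+1}=\frac{s^pt^{p+1}}\eps\le\frac{8C_0^2\,\eps^2}{(u_i+\eps)^3}\qquad\text{in $B_3$}.
\]
Summing over the indices $j$ with $a_{ij}>0$, we see that $u_i$ satisfies the hypotheses of Lemma \ref{lem: one phase} with $A=8C_0^2\sum_{j\neq i}a_{ij}$. This bounds $|\nabla u_i(0)|$ independently of $\beta$.
\end{proof}

\section{The Lipschitz bound for symmetric interactions}\label{sec: symmetric}

Here only Section \ref{sec: prelim} is needed.

\begin{proof}[Proof of Theorem \ref{thm: II}]
We assume \eqref{normalized}, and we claim that
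\[
\Theta(x,y):=\frac1k\sum_{i=1}^k|u_i(x)-u_i(y)|
\]
satisfies \eqref{two point} in $D$ with $L=N$. Taking $y=0$ and letting $x\to0$, the claim gives $|\nabla u_i(0)|\le3Nk$, which proves the theorem.

Clearly $\Theta\le1$ and $\Theta(x,x)=0$. Suppose that the claim is false, and let $(\bar x,\bar y)$ be given by Lemma \ref{lem: doubling}. Put $\sigma_i=1$ if $u_i(\bar x)\ge u_i(\bar y)$, and $\sigma_i=-1$ otherwise. The function $\phi=\frac1k\sum_i\sigma_iu_i$ satisfies $\phi(x)-\phi(y)\le\Theta(x,y)$, with equality at $(\bar x,\bar y)$. Because $b_{ij}=b_{ji}$, we have
\[
Q-1\le\Delta\phi\le Q+1,\qquad\text{where}\quad Q:=\frac1k\sum_{i<j}(\sigma_i+\sigma_j)\,b_{ij}\,u_i^{p_i}u_j^{p_j}.
\]
Lemma \ref{lem: doubling}, with $\psi=\phi$, $g=Q-1$ and $h=Q+1$, yields $Q(\bar y)-Q(\bar x)\ge4$.

On the other hand, the terms of $Q$ with $\sigma_i\neq\sigma_j$ vanish. If $\sigma_i=\sigma_j=1$, then $u_i^{p_i}u_j^{p_j}$ is at least as large at $\bar x$ as at $\bar y$. If $\sigma_i=\sigma_j=-1$, the reverse inequality holds. Hence $Q(\bar y)\le Q(\bar x)$, a contradiction.
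\end{proof}

\end{document}
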